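\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{mathpazo}
\usepackage{titlesec}
\titleformat{\section}{\Large\sc}{\thesection.}{1em}{}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{\sc Wilf Classes and Replacement Bijections \\ in Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two binary tree patterns are equivalent if they are avoided by equally many trees of every size. Rowland conjectured that every such equivalence can be explained by reflections and by bijections that replace occurrences of one pattern with another. We disprove this conjecture, with a counterexample on $50$ leaves. We also show that a single class of patterns with $n$ leaves can contain $2^{\Omega(\sqrt n)}$ patterns, no two of which are related in this way.
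\end{abstract}

\section{Introduction}

A \emph{binary tree} is a rooted plane tree in which every vertex has either two children or none. We call the vertices with two children \emph{nodes} and the others \emph{leaves}. Each vertex is named by the word over $\{L,R\}$ that describes the path to it from the root, and we identify a tree with its set of nodes. Thus a tree is a finite set of words closed under taking prefixes. A tree $X$ has $|X|$ nodes and $|X|+1$ leaves, and the empty set is the tree consisting of one leaf. We write $\eps$ for the empty word and set
\[
wX = \{wy : y \in X\}, \qquad X/w = \{y : wy \in X\}, \qquad (A,B) = \{\eps\} \cup LA \cup RB .
\]
The \emph{subtrees} of $X$ are the trees $X/w$. The \emph{reflection} of $X$ is obtained by interchanging the letters $L$ and $R$.

A \emph{pattern} is a nonempty tree. The pattern $t$ \emph{occurs} in $X$ at $w$ if $wt \subseteq X$. The subtrees of $X$ rooted at the $|t|+1$ leaves of this copy of $t$ are said to \emph{hang} from the occurrence. For example, $\{\eps, L\}$ occurs in $\{\eps, L, R, RL\}$ at $\eps$ and at $R$. The set of trees in which $t$ does not occur is denoted $\Av(t)$.

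\begin{definition}
The patterns $s$ and $t$ are \emph{equivalent} if $\Av(s)$ and $\Av(t)$ contain the same number of trees of each size.
\end{definition}

Equivalent patterns have the same number of nodes, since $|t|$ is the least size at which some tree fails to avoid $t$. Every pattern is equivalent to its reflection.

Many other equivalences can be proved by restructuring trees. A \emph{rule} $p \to q$ consists of two different patterns of the same size and a bijection between their leaves. To apply the rule at an occurrence of $p$, we put $q$ in the place of $p$ and reattach the hanging subtrees as the bijection prescribes. The \emph{top-down replacement} applies the rule at the root, if $p$ occurs there, and then treats the two subtrees below the root recursively. The \emph{bottom-up replacement} treats the two subtrees first and the root last. If one of these maps restricts to a bijection from $\Av(s)$ to $\Av(t)$, we call it a \emph{replacement bijection} between $s$ and $t$.

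\begin{conjecture}[Rowland~\cite{rowland}]
Any two equivalent patterns are the ends of a sequence of patterns in which consecutive terms are related by a replacement bijection or by reflection.
\end{conjecture}

We will refute this for a much wider family of bijections.

\begin{definition}
Let $s$ and $t$ be patterns of the same size. A \emph{substitution} replaces one occurrence of $s$ by $t$, or one occurrence of $t$ by $s$, and reattaches the hanging subtrees in any order. We say that $s$ and $t$ are \emph{linked} if some bijection from $\Av(s)$ to $\Av(t)$ sends every tree to a tree that can be reached from it by finitely many substitutions. Two patterns are \emph{joined} if they are the ends of a sequence in which consecutive terms are linked or are reflections of one another.
\end{definition}

In a link, the substitutions may be made in any order and in either direction, and each may permute the leaves differently. Substitutions preserve size, so joined patterns are equivalent.

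Steyaert and Flajolet~\cite{steyaert} showed that all patterns of a given size occur equally often in the binary trees with $n$ leaves. Rowland~\cite{rowland} began the classification of patterns by avoidance, introduced replacement bijections, and made his conjecture after examining small patterns. Gabriel, Peske, Pudwell, and Tay~\cite{gabriel} took up these questions for ternary trees. Cherkasov and Piontkovski~\cite{cherkasov} extended the computations, motivated by the theory of operads, and Gregor, M\"utze, and Namrata~\cite{gregor} proved further equivalences for a more general kind of pattern. To our knowledge the conjecture has remained open.

Our approach is taken from the work of Albert, Homberger, and Pantone~\cite{ahp} on equipopularity in the separable permutations. They count marked trees, show that rearranging subtrees preserves the count as long as a \emph{signature} is unchanged, and then recover the structure of a pattern from its generating function. Section~\ref{sec:marked} sets up the marked trees we need. In Section~\ref{sec:equi} we rearrange subtrees to produce equivalent patterns, and we use the generating function to restrict the shape of every pattern equivalent to them. In Section~\ref{sec:unlinked} we show that links preserve more than the signature, which disproves the conjecture.

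\section{Marked Binary Trees}
\label{sec:marked}

Fix a pattern $t = (t_1,t_2)$ with $m$ nodes. A \emph{marked tree} is a tree $X$ together with a set of nodes at which $t$ occurs, called its \emph{marks}. Its weight is $x^{|X|+1}$, multiplied by $-1$ for each mark. For a tree $S$, let $W_S$ be the total weight of the marked trees $X$ with $S \subseteq X$. By inclusion--exclusion,
\[
T = W_\emptyset
\]
is the generating function of $\Av(t)$ by number of leaves. Distinguishing whether the root is marked gives Rowland's recurrence~\cite{rowland}:
\begin{equation}\label{eqn:rec}
T = x + W_{(\emptyset,\emptyset)}, \qquad W_{(A,B)} = W_A W_B - W_{A \cup t_1} W_{B \cup t_2}.
\end{equation}

We also need a second description of $T$, in terms of overlapping occurrences.

\begin{definition}
A \emph{cluster} is a finite set $I$ of words such that $\eps \in I$ and every nonempty $w \in I$ lies in $w't$ for some $w' \in I$ other than $w$. The set $X_I = \bigcup_{w \in I} wt$ is then a tree, and the \emph{cost} of $I$ is $|X_I| - m$. The \emph{cluster series} of $t$ is
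\[
F_t(z) = \sum_{I} (-1)^{|I|-1} z^{\cost(I)}.
\]
\end{definition}

The next lemma is the cluster method of Goulden and Jackson~\cite{goulden}, applied to trees as in~\cite{dotsenko}.

\begin{lemma}\label{lem:cluster}
We have $x = T - T^2 + T^{m+1} F_t(T)$. Consequently, equivalent patterns have the same cluster series.
\end{lemma}

\begin{proof}
The single leaf has weight $x$, and the nonempty marked trees with unmarked root have total weight $T^2$. If the root is marked, let $I$ be the largest cluster consisting of marks. No other mark lies in $X_I$. The marked tree is therefore obtained from $X_I$ by attaching an arbitrary marked tree at each leaf, and so
\[
T = x + T^2 + \sum_I (-1)^{|I|} T^{|X_I|+1}.
\]
This is the stated equation. Since $T = x + O(x^2)$ has a compositional inverse, $T$ and $m$ determine $F_t$.
\end{proof}

To illustrate, take $t = \{\eps, L\}$. Its clusters are the sets $\{\eps, L, \dots, L^g\}$, of cost $g$, so $F_t(z) = 1/(1+z)$. The lemma gives $x = T/(1+T)$, that is, $T = x/(1-x)$. This agrees with the fact that exactly one tree of each size avoids $t$.

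\section{Equivalent Patterns}
\label{sec:equi}

This section has two aims. We first give a transformation of patterns that preserves equivalence. We then describe a family of patterns that is closed under equivalence, so that a sequence of links can never leave it.

\subsection{Preserving Equivalence}

\begin{definition}
The \emph{signature} of a tree is its underlying unordered rooted tree. Thus two trees have the same signature if one can be turned into the other by repeatedly interchanging the two subtrees below a node. A pattern $t$ is \emph{hereditary} if $t/w \subseteq t$ for every word $w$.
\end{definition}

\begin{proposition}\label{prop:signature}
Hereditary patterns with the same signature are equivalent.
\end{proposition}

\begin{proof}
Define polynomials $E_S(y,z)$ by
\[
E_\emptyset = y, \qquad E_{(A,B)} = E_A E_B - z .
\]
Up to the sign of $z$, these are the tree polynomials of Liu~\cite{liu}. They have no constant term, and $E_S$ depends only on the signature of $S$.

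Let $t = (t_1,t_2)$ be hereditary and put $D = W_{t_1} W_{t_2}$. If $(A,B)$ is a subtree of $t$, then $A \subseteq t_1$ and $B \subseteq t_2$, so \eqref{eqn:rec} becomes $W_{(A,B)} = W_A W_B - D$. By induction, $W_S = E_S(T,D)$ for every subtree $S$ of $t$. Hence
\[
D = E_{t_1}(T,D)\, E_{t_2}(T,D), \qquad T = x + T^2 - E_{t_1}(T,D)\, E_{t_2}(T,D).
\]
Apart from $x$, every term on the right has degree at least two in $T$ and $D$. Both series have zero constant term, so these equations determine their coefficients recursively. The equations depend only on the signature of $t$.
\end{proof}

\subsection{Identifying Equivalent Patterns}

We now extract two numbers from the cluster series. Let $t$ have $m \geq 2$ nodes.

\begin{definition}
A \emph{shift} of $t$ is a nonempty word $w \in t$. Its \emph{cost} is
\[
|wt \setminus t| = m - |t \cap t/w|,
\]
which is less than $m$. If exactly one shift $v$ has the least cost, we call $v$ the \emph{period} of $t$. In that case a shift $w$ is \emph{regular} if $vt \subseteq t \cup wt$, and \emph{irregular} otherwise. The \emph{threshold} of $t$ is the least cost of an irregular shift, or $\infty$ if there is none.
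\end{definition}

We will use the following observation about distinct nonempty words $w$ and $w'$:
\begin{equation}\label{eqn:shorter}
\text{if } w't \subseteq t \cup wt, \text{ then } |w'| < |w|.
\end{equation}
Indeed, let $y$ be a longest word of $t$. Then $w'y$ is too long to lie in $t$, so it lies in $wt$. This gives $|w'| \leq |w|$, and equality would force $w' = w$.

\begin{lemma}\label{lem:threshold}
If $t$ has a period of cost $c$ and threshold $\theta$, then so does every pattern equivalent to $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cluster} it suffices to read this information from $F_t$.

Let $t$ be any pattern with $m \geq 2$ nodes, let $c$ be the least cost of a shift, and let $N$ be the number of shifts of that cost. In a cluster $I \neq \{\eps\}$, a shortest nonempty word $w$ is a shift, so $\cost(I) \geq c$. If equality holds, then $X_I = t \cup wt$, and \eqref{eqn:shorter} shows that $I = \{\eps, w\}$. Therefore
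\[
F_t(z) = 1 - Nz^c + O(z^{c+1}).
\]
So $F_t$ determines $c$, and it determines whether $t$ has a period.

Now suppose that $t$ has a period $v$. If $w \notin t$, then $wt$ is disjoint from $t$. Hence a cluster of cost less than $m$ consists of $\eps$ and a set of shifts. Conversely, $\eps$ together with any set of shifts is a cluster. If such a cluster $I$ contains a regular shift other than $v$, then adding or removing $v$ does not change $X_I$. These clusters therefore cancel in pairs. The clusters $\{\eps\}$ and $\{\eps, v\}$ contribute $1 - z^c$.

Every remaining cluster $I$ of cost less than $m$ contains an irregular shift and no regular shift other than $v$. Its cost is at least the threshold $\theta$. If its cost equals $\theta$, then $X_I = t \cup wt$ for every irregular $w \in I$. This excludes $v$ from $I$, and by \eqref{eqn:shorter} there is only one such $w$. So $I = \{\eps, w\}$, and $I$ contributes $-z^\theta$.

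It follows that if $\theta$ is finite, then $\theta < m$ and the lowest term of $F_t(z) - (1 - z^c)$ has degree $\theta$. If $\theta = \infty$, this series has no term of degree less than $m$.
\end{proof}

The cancellation above is of the kind that underlies Anick's chains~\cite{anick}. We apply the lemma to the following patterns. For the rest of the paper, $c$, $j$ and $k$ are integers with
\begin{equation}\label{eqn:params}
c \geq 2, \qquad k > j > 2c, \qquad \text{and we set } m = ck + j.
\end{equation}

\begin{definition}
For a tree $Q$ with $c-1$ nodes and an integer $a$ with $0 \leq a \leq j$, let
\[
B(Q,a) = \{L^i : 0 \leq i < k+j\} \;\cup \bigcup_{a \leq i < a+k} L^i R\, Q .
\]
This pattern has $m$ nodes; see Figure~\ref{fig:comb}. We call these patterns and their reflections \emph{block combs}. The \emph{side tree} of a block comb is the tree attached $k$ times along its spine. It is $Q$ for $B(Q,a)$, and it is the reflection of $Q$ for the reflection of $B(Q,a)$.
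\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.7]
\draw (0,0) -- (-8,-4);
\foreach \i in {0,1,...,8} \fill (-\i,-.5*\i) circle (2.5pt);
\foreach \i in {2,3,4,5} {
  \draw (-\i,-.5*\i) -- ++(.3,-.7) coordinate (top);
  \draw (top) -- ++(-.4,-1.1) -- ++(.8,0) -- cycle;
  \path (top) ++(0,-.8) node {\scriptsize $Q$};
}
\end{tikzpicture}
\caption{The shape of $B(Q,a)$, drawn without its leaves. Here $a=2$, $k=4$ and $j=5$; the parameters used in the proofs are larger.}
\label{fig:comb}
\end{figure}

\begin{lemma}\label{lem:comb}
The pattern $B(Q,a)$ has period $L$, of cost $c$, and threshold $ck+1$.
\end{lemma}

\begin{proof}
Write $t = B(Q,a)$. The shift $L^g$ costs $g + (c-1)\min(g,k)$. Any other shift $w$ has $|t/w| \leq c-1$, so it costs at least $m-c+1 > ck+1$. Hence $L$ is the period, and its cost is $c$.

We have $Lt \setminus t = \{L^{k+j}\} \cup L^{a+k}R\,Q$. This set lies in $L^g t$ when $1 \leq g \leq k$, but not when $g = k+1$. So the cheapest irregular shift is $L^{k+1}$, whose cost is $ck+1$.
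\end{proof}

These two numbers are enough to recognize a block comb among all patterns of its size.

\begin{theorem}\label{thm:class}
Every pattern equivalent to a block comb is a block comb with the same parameters $c$, $j$ and $k$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:threshold} and~\ref{lem:comb}, such a pattern $t$ has $m$ nodes, a period $v$ of cost $c$, and threshold $ck+1$.

Partition $t$ into \emph{chains}, meaning maximal sequences of nodes of the form $y, vy, v^2y, \dots$. The last terms of the chains are the nodes $y$ with $vy \notin t$, so there are exactly $c$ chains. Let their lengths be $\ell_1, \dots, \ell_c$, and let $\ell$ be the least of these. If $y \in t$, then $v^g y \in t$ unless $y$ is among the last $g$ terms of its chain. Hence
\begin{equation}\label{eqn:chains}
|v^g t \setminus t| \leq \sum_{i=1}^c \min(g, \ell_i).
\end{equation}

\emph{Step 1: every chain is long.} Let $y, vy, \dots, v^{\ell-1}y$ be a shortest chain. The word $v^\ell y$ lies in $vt$. By maximality of the chain, it lies neither in $t$ nor in $v^{\ell+1}t$. So either $v^{\ell+1}$ is an irregular shift, or it is not in $t$, in which case $|v^{\ell+1}t \setminus t| = m$. In both cases \eqref{eqn:chains} gives
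\begin{equation}\label{eqn:upper}
ck+1 \;\leq\; \sum_{i=1}^c \min(\ell+1, \ell_i) \;\leq\; c\ell + c - 1 .
\end{equation}
Therefore $\ell \geq k$. As the lengths sum to $ck+j$, each is at most $k+j$.

\emph{Step 2: the spine.} Let $\omega$ be the infinite word $vvv\cdots$. The \emph{spine} of $t$ is the set of nodes that are prefixes of $\omega$; let $\lambda$ be its size. The \emph{position} of a word is the length of its longest common prefix with $\omega$. Every node has position less than $\lambda$, and multiplying on the left by $v$ raises the position by $|v|$. In particular, any $|v|$ consecutive positions hold at most one node of each chain, and so at most $c$ nodes in all. A single position holds at most $c-1$ nodes off the spine.

The spine is the union of $|v|$ chains, so $\lambda \geq k|v|$. The chain through $\eps$ has length $e = \lceil \lambda/|v| \rceil$, and the other chains on the spine have length at least $e-1$. For any word $y$, at most $e$ of the words $y, vy, v^2y, \dots$ are nodes. Since $e \leq k+j < 2k$, these words cannot include two different chains. Consequently \eqref{eqn:chains} is an equality for every $g$.

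\emph{Step 3: $v$ is primitive.} Suppose that $v$ is a proper power of a word $u$. Then $u$ is a shift, and it is irregular by \eqref{eqn:shorter}. Since $u\omega = \omega$, the set $t \cap t/u$ contains $\lambda - |u|$ nodes of the spine, and
\[
\lambda - |u| \geq (k-1)|v| \geq j.
\]
So $u$ costs at most $m - j = ck$, which is below the threshold. This is a contradiction.

\emph{Step 4: a shift $w$ that is not a power of $v$ costs more than $ck+1$.} If $w$ is off the spine, then all the nodes beginning with $w$ have the same position, and $|t \cap t/w| \leq c-1$.

If $w$ is on the spine, write $\omega = w\omega'$. The first $|v|$ letters of $\omega'$ form a nontrivial rotation of $v$, which differs from $v$ by Step 3. Consider the words $y \in t \cap t/w$. At most $c$ of them have position less than $|v|$. Each of the others begins with $v$. For these, the nodes $wy$ are off the spine and all have the same position, so there are at most $c-1$ of them.

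In either case $|t \cap t/w| \leq 2c-1$. Hence $w$ costs at least $m - 2c + 1 \geq ck+2$.

\emph{Step 5: conclusion.} By Step 4, the threshold is the cost of an irregular shift of the form $v^g$. For $g \leq \ell$, the set $v^g t$ contains the word that follows the last term of each chain, so $vt \subseteq t \cup v^g t$. Hence $g \geq \ell+1$. Combining the equality in \eqref{eqn:chains} with \eqref{eqn:upper}, we obtain
\[
ck+1 = \sum_{i=1}^c \min(\ell+1,\ell_i) = c\ell + \bigl|\{i : \ell_i > \ell\}\bigr|.
\]
The last term lies between $0$ and $c-1$. So $\ell = k$, and exactly one chain is longer than $k$; its length is $k+j$. No chain is longer than $e$, so $e = k+j$. Every chain on the spine then has length at least $e - 1 > k$. There can be only one such chain, and so $|v| = 1$.

After a reflection if necessary, $v = L$ and the spine is $\{L^i : 0 \leq i < k+j\}$. Let $Q$ be the set of words $y$ such that $L^iRy \in t$ for some $i$. For each $y \in Q$, the nodes $L^iRy$ form a single chain by Step 2. So $|Q| = c-1$, and for each $y \in Q$ the corresponding values of $i$ form an interval of $k$ integers. Because $t$ is closed under prefixes, this interval is contained in the one for $y = \eps$, and hence equals it. Thus $t = B(Q,a)$ for some $a$.
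\end{proof}

\section{Unlinked Patterns}
\label{sec:unlinked}

Proposition~\ref{prop:signature} allows us to rearrange the side tree of a hereditary block comb without changing its class. Here we show that links cannot do this. The argument is a count of the trees that are just large enough to contain two occurrences.

\subsection{An Invariant of Links}

\begin{definition}
The \emph{frame} of an occurrence at $w$ in a tree $X$ consists of the word $w$, the set of nodes of $X$ that do not begin with $w$, and the multiset of subtrees hanging from the occurrence.
\end{definition}

A substitution replaces an occurrence by another with the same frame.

\begin{proposition}\label{prop:side}
Linked block combs with parameters $c$, $j$ and $k$ have the same side tree.
\end{proposition}

\begin{proof}
Let $s$ and $t$ be block combs whose side trees $Q$ and $Q'$ are different. We consider only trees with $m+c$ nodes.

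\emph{No such tree contains both $s$ and $t$.} Otherwise the two occurrences share at least $m-c$ nodes, and one of them is rooted at a node of the other. By symmetry we may assume that $s = B(Q,a)$ and that $|s/w \cap t| \geq m-c$ for some $w \in s$. Since $m - c > c-1$, the word $w$ is a power of $L$.

If the spine of $t$ runs to the right, then the words of $s/w \cap t$ other than $\eps$ lie in $LQ' \cup RQ$. The intersection then has at most $2c-1 < m-c$ elements. If the spine of $t$ runs to the left, choose $y \in Q' \setminus Q$, which is possible because $|Q| = |Q'|$. The $k$ nodes of $t$ of the form $L^iRy$ are missing from $s/w$, so the intersection has at most $m-k < m-c$ elements. Both cases are contradictory.

\emph{Exactly one such tree contains $s$ more than once.} Two occurrences of $s$ must overlap, so they differ by a shift. Their union has at least $m+c$ nodes, with equality only if this shift is the period $v$ of $s$. The tree is therefore $s^+ = s \cup vs$, and its only occurrences of $s$ are at $\eps$ and at $v$. We define $t^+$ in the same way.

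\emph{The frames in $s^+$ differ from those in $t^+$.} Suppose that $s = B(Q,a)$; the reflected case is symmetric. The two frames in $s^+$ are as follows.
\begin{itemize}
\item The occurrence at the root. If $a < j$, there are two nonempty hanging subtrees, namely a single node and $Q$. If $a = j$, there is one, namely $(\emptyset, Q)$.
\item The occurrence at $L$. If $a = 0$, every hanging subtree is empty, and the nodes not beginning with $L$ form the tree $(\emptyset, Q)$. If $a > 0$, the only nonempty hanging subtree is $Q$.
\end{itemize}
In every case the frame determines the side tree. Since $Q \neq Q'$, no occurrence in $t^+$ has the same frame as an occurrence in $s^+$.

Now let $\varphi_1$ and $\varphi_2$ be the two frames in $s^+$. Let $\mathcal{S}_i$ be the set of trees that have an occurrence of $s$ with frame $\varphi_i$, and define $\mathcal{T}_i$ similarly for $t$. Both sets correspond to the ways of distributing the same multiset of subtrees over $m+1$ leaves, so $|\mathcal{S}_i| = |\mathcal{T}_i|$. Put
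\[
\mathcal{U} = \mathcal{S}_1 \cup \mathcal{S}_2 \cup \mathcal{T}_1 \cup \mathcal{T}_2 .
\]
We have shown that $t^+ \notin \mathcal{U}$. So every tree in $\mathcal{U}$ other than $s^+$ has just one occurrence of $s$ or $t$. Every occurrence of $s$ or $t$ in a tree of $\mathcal{U}$ therefore has frame $\varphi_1$ or $\varphi_2$, and $\mathcal{U}$ is closed under substitutions. Moreover $\mathcal{T}_1 \cap \mathcal{T}_2 = \emptyset$ and $\mathcal{S}_1 \cap \mathcal{S}_2 = \{s^+\}$. Hence
\[
|\mathcal{U} \cap \Av(s)| = |\mathcal{T}_1| + |\mathcal{T}_2|, \qquad
|\mathcal{U} \cap \Av(t)| = |\mathcal{S}_1| + |\mathcal{S}_2| - 1 .
\]
A link would map the first set injectively into the second, which is smaller.
\end{proof}

\subsection{Splitting a Class}

We first check that replacement bijections are links. This holds even if the rule is not assumed to involve the two patterns being compared.

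\begin{lemma}\label{lem:rules}
If there is a replacement bijection between distinct patterns $s$ and $t$, then $s$ and $t$ are linked.
\end{lemma}

\begin{proof}
Suppose that the top-down or bottom-up replacement with rule $p \to q$ maps $\Av(s)$ bijectively to $\Av(t)$. It preserves size, so $|s| = |t|$. It sends both $p$ and $q$ to $q$, so these trees cannot both avoid $s$, and hence $|p| \geq |s|$. Among the trees of size $|s|$ it therefore moves at most one, sending $p$ to $q$.

The tree $t$ lies in $\Av(s)$ but not in $\Av(t)$, so it must be moved, and $p = t$. The tree $s$ lies in $\Av(t)$ but not in $\Av(s)$, so it must be the image of a different tree, and $q = s$. Each application of the rule is thus a substitution.
\end{proof}

\begin{proposition}\label{prop:joined}
If $B(P,0)$ and $B(P',0)$ are joined, then $P'$ is $P$ or its reflection.
\end{proposition}

\begin{proof}
Every pattern in a sequence joining them is equivalent to $B(P,0)$. By Theorem~\ref{thm:class}, it is a block comb with the same parameters. A link preserves the side tree by Proposition~\ref{prop:side}, and a reflection reflects it.
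\end{proof}

It remains to choose side trees to which Proposition~\ref{prop:signature} applies. The subtrees of $B(P,0)$ rooted on its spine are contained in $B(P,0)$. So $B(P,0)$ is hereditary provided that it contains, as a subset, every subtree of $P$. This leads to our main result.

\begin{theorem}\label{thm:main}
For $m = 49$ and for every $m \geq 61$, there are equivalent patterns with $m$ nodes that are not joined. In particular, Rowland's conjecture is false. Moreover, for every $m \geq 144$, some equivalence class of patterns with $m$ nodes contains at least $2^{\sqrt{m}/12 - 1}$ patterns, no two of which are joined.
\end{theorem}

\begin{proof}
For the first statement, take $c = 4$ and write $m = 4k + j$ with $9 \leq j \leq 12$. For the stated values of $m$ we have $k > j$, so \eqref{eqn:params} holds; the smallest case is $j = 9$ and $k = 10$. Let
\[
P = \{\eps, L, LL\}, \qquad P' = \{\eps, L, LR\}.
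\]
Both $B(P,0)$ and $B(P',0)$ contain the words $\eps$, $L$, $R$, $LL$ and $LR$, so both are hereditary. They have the same signature, so they are equivalent by Proposition~\ref{prop:signature}. Since $P'$ is neither $P$ nor its reflection, they are not joined, by Proposition~\ref{prop:joined}. By Lemma~\ref{lem:rules}, no sequence of replacement bijections and reflections connects them.

For the second statement, let $c$ be the largest number of the form $3 \cdot 2^{h-1}$, with $h \geq 2$, for which $4c^2 \leq m$. Then $c > \sqrt{m}/4$. Write $m = ck + j$ with $2c < j \leq 3c$. We have $k \geq 4c - 3 > j$, so \eqref{eqn:params} holds.

Consider the trees $P$ that consist of all words of length less than $h$, together with exactly one of $yL$ and $yR$ for each word $y$ of length $h-1$. There are $2^{c/3}$ such trees. Each has $c-1$ nodes, and all have the same signature. The pattern $B(P,0)$ contains every word of length at most $h$, so it is hereditary. These patterns are therefore all equivalent. Choose one tree from each set consisting of such a $P$ and its reflection. By Proposition~\ref{prop:joined}, this gives at least $2^{c/3-1}$ patterns, no two of which are joined.
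\end{proof}

\section{Summary and Discussion}

Among hereditary patterns, the signature determines the number of avoiders. Among block combs, links and reflections preserve the side tree as a plane tree, up to a single reflection. Together these facts show that replacement does not account for all equivalences of binary tree patterns. The obstruction appears already in trees with only $c$ more nodes than the patterns, and it does not depend on the order of the replacements or on the permutations of the leaves.

The equivalences in Theorem~\ref{thm:main} hold in a strong sense. If each mark is given weight $u$ in place of $-1$, the proof of Proposition~\ref{prop:signature} goes through with $D = -uW_{t_1}W_{t_2}$. Our patterns therefore have the same distribution of numbers of occurrences. A comb can be viewed as a word whose letters are trees, and the way we recover chain lengths from the cluster series is similar in spirit to the work of Pantone and Vatter~\cite{pantone} on generalized factor order.

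We have not tried to make the counterexample small, and it would be interesting to know the least size at which the conjecture fails. One can also ask for a broader method that does explain every equivalence. Our theorem concerns sequences in which each step is a bijection between the avoiders of two patterns. It does not cover compositions whose intermediate images are arbitrary sets of trees. Nor does it cover rules that replace a pattern by itself while permuting its leaves, other than reflection. Albert and Bouvel~\cite{albert} have conjectured that four rules generate all equivalences of non-contiguous patterns in plane forests, and we do not know of a comparable description for the patterns studied here.

\end{document}
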